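\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hmargin=25mm,vmargin=30mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{cav}{Caveat}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\tr{\operatorname{tr}}
\newcommand\vol{\operatorname{vol}}
\newcommand\disc{\mathrm{disc}}
\newcommand\SL{\mathrm{SL}}
\newcommand\St{\mathrm{St}}
\newcommand\A{\mathbb{A}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\bG{\mathbf{G}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fq{\mathfrak{q}}
\newcommand\ft{\mathfrak{t}}
\newcommand\tf{\tilde{f}}
\newcommand\tD{\tilde{D}}
\newcommand\tI{\tilde{I}}
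\newcommand\tT{\tilde{\Theta}}

\title{The range of validity of Langlands' multiplicity formula for discrete series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the discrete series representations of a connected linear semisimple Lie group for which Langlands' multiplicity formula holds for every torsion-free cocompact lattice and every finite-dimensional unitary representation of the lattice.
They are exactly the ones which are isolated in the unitary dual.
Thus the sufficient condition of Williams is also necessary.
The proof is uniform in the group, covers the exceptional groups, and does not use the endoscopic classification.
\end{abstract}

\maketitle

\section{Introduction}

In the 1960s, Langlands \cite{l1,l2} used the trace formula of Selberg \cite{selberg} to compute dimensions of spaces of automorphic forms on compact quotients, and recast the answer in terms of the discrete series.
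Let $G$ be a connected linear semisimple Lie group and $\Gamma$ a torsion-free cocompact lattice in $G$.
As in \cite{selberg,l1}, let $\xi$ be a finite-dimensional unitary representation of $\Gamma$.
Write $m(\sigma,\Gamma,\xi)$ for the multiplicity of an irreducible unitary representation $\sigma$ of $G$ in $L^2(\Gamma\backslash G,\xi)$.
For a discrete series representation $\pi$ of formal degree $d(\pi)$, the formula reads
\begin{equation}
\label{eq:langlands}
 m(\pi,\Gamma,\xi)=d(\pi)\cdot\vol(\Gamma\backslash G)\cdot\dim\xi.
\end{equation}
Langlands' argument applies when $\pi$ is integrable.
The early history of the subject is surveyed by Wallach \cite{wallach}.

This leaves the problem of deciding for which $\pi$ the formula is true.
It fails in weight $2$ for $\SL_2(\R)$, where a surface of genus $g$ gives $g$ on the left and $g-1$ on the right.
For larger groups, however, integrability is far from necessary.
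Hotta--Parthasarathy \cite{hp} proved the formula for many nonintegrable $\pi$, and Williams \cite{williams} reduced their hypotheses to the condition
\begin{equation}
\label{eq:williams}
 \langle\lambda,\beta^\vee\rangle>1 \quad \text{for every noncompact simple root $\beta$.}
\end{equation}
Here $\lambda$ is the Harish-Chandra parameter of $\pi$, and the positive system is the one making $\lambda$ dominant.
When \eqref{eq:williams} fails, the formula acquires a correction term involving nontempered representations; see Konno \cite{konno} for $\mathrm{Spin}(1,2m)$ and $\mathrm{SU}(1,n)$.
For classical groups, some of these representations have been realized on compact quotients by theta series \cite{kazhdan,bw,li}, which yields counterexamples in particular cases.
As far as we know, it has remained open whether the correction term can vanish identically for some $G$ and $\pi$.

We show that it cannot.
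The following is a short form of Theorem \ref{t:main}.

\begin{thm}
\label{t:intro}
Let $\pi$ be a discrete series representation of a connected linear semisimple Lie group.
Then \eqref{eq:langlands} holds for all $\Gamma$ and $\xi$ if and only if $\pi$ satisfies \eqref{eq:williams}.
\end{thm}

By a theorem of Vogan \cite{vogan}, \eqref{eq:williams} says exactly that $\pi$ is isolated in the unitary dual.
For example, the holomorphic discrete series of $\mathrm{Sp}_{2n}(\R)$ of weight $k_1\ge\dots\ge k_n>n$ is integrable only when $k_n>2n$.
It satisfies \eqref{eq:langlands} for all $\Gamma$ and $\xi$ when $k_n\ge n+2$, and by the theorem it does not when $k_n=n+1$.

\begin{cav}
If only one simple root $\alpha$ has $\langle\lambda,\alpha^\vee\rangle=1$, which is the generic way for \eqref{eq:williams} to fail, our counterexample has trivial $\xi$.
Otherwise our $\xi$ may have infinite image.
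We do not decide whether a counterexample with trivial $\xi$ exists in all cases.
\end{cav}

We now describe the contents of the paper.
Section \ref{s:real} expresses the correction term as a signed sum of multiplicities of representations $A_\fq$, and \S\ref{s:main} gives the precise form of the result.
Section \ref{s:local} collects the local theory of quadratic base change.
The proof, in \S\ref{s:proof}, has two tasks:
\begin{itemize}
\item to rule out cancellation in the signed sum;
\item to show that one of its terms is nonzero.
\end{itemize}
We work over a real quadratic field $F$, with a group which is $G$ at one real place and compact at the other, and we let $\xi$ come from the compact place.
An automorphism of $\C$ exchanges the two places.
For a suitable $\xi$, this shows that only terms of one sign survive.
Such a use of $\mathrm{Aut}(\C)$ is familiar from the work of Clozel \cite{clozel-motifs}.

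The second task is harder, since neither theta series nor an endoscopic classification is available for a general group.
We start from a representation $\Pi$ over a CM extension of $F$ which is induced from a Hecke character of a Levi subgroup of semisimple rank one, and we descend it by the twisted trace formula.
Eisenstein series were used in a related way by Harder \cite{harder} for $\SL_2$, and they account for automorphic induction in base change for $\mathrm{GL}_n$ \cite{ac}.
For a general group, however, the contribution of $\Pi$ might be cancelled by unknown cusp forms with the same Hecke eigenvalues.
In \S\ref{s:parity} we exclude this by the following congruence, stated precisely as Proposition \ref{p:parity}.

\begin{prop}
Let $r$ be the absolute rank of the group.
Multiply by $2^{r-1}$ the part of the discrete twisted trace formula which has the Hecke eigenvalues and the infinitesimal character of $\Pi$.
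The result is integral, and is congruent to $\Pi$ modulo $2$.
\end{prop}

\subsection*{Notation}

Parabolic induction is normalized.
A standard representation is one induced from an irreducible essentially tempered representation with strictly dominant exponent; irreducible tempered representations are included.
The standard representations form a basis of the Grothendieck group, and \emph{coefficients} always refer to this basis or to its twisted analogue.
Test functions are smooth, compactly supported, and finite under a maximal compact subgroup.

\section{Representations of real semisimple groups}
\label{s:real}

Throughout this section, $G$ is a connected linear semisimple Lie group with a compact Cartan subgroup.

\subsection{The discrete series}

Let $K$ be a maximal compact subgroup of $G$, and let $\ft\subset\fg$ be the complexified Lie algebras of a maximal torus of $K$ and of $G$.
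We use the Weyl group $W$ to identify the simple roots and the dominant weights attached to the various Borel subalgebras $\fb\supset\ft$.
Whether a simple root is compact then depends on $\fb$.

Let $\lambda$ be a regular dominant integral weight.
Write $V_\lambda$ for the irreducible representation of highest weight $\lambda-\rho$, and put
\[
 \Delta(\lambda)=\{\alpha \text{ simple} \mid \langle\lambda,\alpha^\vee\rangle=1\}.
\]
Suppose that $V_\lambda$ is a representation of $G$.
The discrete series representations with infinitesimal character $\lambda$ are indexed by the Borel subalgebras $\fb\supset\ft$ up to $K$-conjugacy.
We denote them by $A_\fb$.

\subsection{Unitary representations with cohomology}

Let $\fq\supset\ft$ be a parabolic subalgebra whose Levi factor has its simple roots in $\Delta(\lambda)$, and let $L$ be its normalizer in $G$.
We abbreviate the cohomologically induced module $A_\fq(\lambda-\rho)$ to $A_\fq$, and put
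\[
 q(A_\fq)=\tfrac12\dim L/(L\cap K), \qquad q_G=\tfrac12\dim G/K.
\]
We need the following facts.
\begin{enumerate}[label=(A\arabic*)]
\item \label{A1}
The irreducible unitary representations with infinitesimal character $\lambda$ are the $A_\fq$ \cite{sr}.
The discrete series representations among them are those with $q(A_\fq)=0$.
\item \label{A2}
The least $i$ with $H^i(\fg,K;A_\fq\otimes V_\lambda^\vee)\ne0$ is $q_G-q(A_\fq)$ \cite{vz}.
\item \label{A3}
The coefficient of $A_\fb$ in $A_\fq$ is $(-1)^{q(A_\fq)}$ if a $K$-conjugate of $\fb$ lies in $\fq$, and is zero otherwise.
This is a part of Zuckerman's character formula; see \cite{aj}.
\item \label{A4}
If $q(A_\fq)=1$, we may take $\fq=\fb\oplus\fg_{-\beta}$, where $\beta\in\Delta(\lambda)$ is noncompact for $\fb$.
In the Grothendieck group, $A_\fq$ is its standard representation minus two discrete series representations.
If $G$ is the group of real points of a simply connected group, the Langlands parameter $\phi_\beta$ of $A_\fq$ depends only on $\lambda$ and $\beta$, and
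\[
 \phi_\beta(z)=z^\lambda\bar z^{-s_\beta\lambda} \qquad (z\in\C^\times);
\]
see \cite[\S6]{vz} and \cite{aj}.
\end{enumerate}

\subsection{The correction term}

For a discrete series representation $\pi$, put
\[
 e(\pi,\Gamma,\xi)=m(\pi,\Gamma,\xi)-d(\pi)\vol(\Gamma\backslash G)\dim\xi.
\]
The next lemma is well known (compare \cite{williams}).

\begin{lem}
\label{l:index}
For $\pi=A_\fb$, we have
\[
 e(\pi,\Gamma,\xi)=\sum_\sigma(-1)^{q(\sigma)-1}m(\sigma,\Gamma,\xi),
\]
where $\sigma$ runs over the equivalence classes of the $A_\fq$ with $\fq\supset\fb$ and $q(A_\fq)\ge1$.
\end{lem}

\begin{proof}
Let $f$ be a pseudo-coefficient of $\pi$ \cite{cd,lab1}.
Then $\tr\sigma(f)$ is the coefficient of $\pi$ in $\sigma$, we have $f(1)=d(\pi)$, and the orbital integrals of $f$ vanish at nonelliptic semisimple elements.
Every element of $\Gamma$ other than $1$ is semisimple and nonelliptic.
Hence the Selberg trace formula gives
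\[
 \sum_\sigma m(\sigma,\Gamma,\xi)\tr\sigma(f)=d(\pi)\vol(\Gamma\backslash G)\dim\xi.
\]
Only representations with infinitesimal character $\lambda$ contribute, and \ref{A1} and \ref{A3} evaluate the left-hand side.
\end{proof}

\section{Statement of the main theorem}
\label{s:main}

Keeping the notation of \S\ref{s:real}, we can formulate the result precisely.

\begin{thm}
\label{t:main}
Let $G$ be a connected linear semisimple Lie group, and let $\pi=A_\fb$ be a discrete series representation of $G$ with infinitesimal character $\lambda$.
\begin{enumerate}
\item \label{main1}
If every root in $\Delta(\lambda)$ is compact for $\fb$, then $e(\pi,\Gamma,\xi)=0$ for every torsion-free cocompact lattice $\Gamma$ and every finite-dimensional unitary representation $\xi$ of $\Gamma$.
\item \label{main2}
If some $\beta\in\Delta(\lambda)$ is noncompact for $\fb$, then there are a torsion-free cocompact arithmetic lattice $\Gamma$ and a finite-dimensional unitary representation $\xi$ of $\Gamma$ such that
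\[
 e(\pi,\Gamma,\xi)>0.
\]
If $\Delta(\lambda)=\{\beta\}$, we may take $\xi$ to be trivial.
\end{enumerate}
\end{thm}

Part \eqref{main1} is the result of Williams.
Under its hypothesis, the group $L$ is compact for every admissible $\fq\supset\fb$, so the sum in Lemma \ref{l:index} is empty.
Our contribution is part \eqref{main2}.

\section{Twisted characters and base change}
\label{s:local}

Here we assume that $G$ is noncompact and is the group of real points of a simply connected, absolutely almost simple group of absolute rank $r$.

\subsection{The groups}
\label{ss:groups}

Let $F$ be a real quadratic field with real places $v_0,v_1$ and ad\`ele ring $\A$.
Let $E$ be a totally imaginary quadratic extension of $F$, and let $v_2$ be a finite place of $F$ which is inert in $E$.
Fix isomorphisms $E_{v_0}\cong\C$ and $E_{v_1}\cong\C$.

Let $w_0$ be the longest element of $W$.
Let $G^*$ be the simply connected quasi-split group over $F$ which has the root system of $G$, splits over $E$, and on whose Dynkin diagram $\mathrm{Gal}(E/F)$ acts through $-w_0$.
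Fix an $F$-pinning with Borel pair $(B,T)$.
Both $G$ and its compact form $U$ are inner forms of $G^*$ over $\R$.
By \cite[\S2]{kottwitz-ell}, the local classes of an inner form can be prescribed outside one finite place.
So there is an inner form $\bG$ of $G^*$ such that
\[
 \bG(F_{v_0})=G, \qquad \bG(F_{v_1})=U,
\]
and the inner twist is trivial at all finite places $v\ne v_2$.
The group $\bG$ is anisotropic.

Put $H=\mathrm{Res}_{E/F}G^*_E$, and let $\theta$ be its Galois automorphism.
For every algebraic character $\varpi$ of $T_E$, we have
\begin{equation}
\label{eq:minus}
 \varpi(w_0\theta(t))=\overline{\varpi(t)}^{\,-1},
\end{equation}
where the bar is the conjugation of $E/F$.
Hence $w_0\theta$ preserves every Levi subgroup $M\supset T_E$ of $G^*_E$, and acts by $-1$ on $\fa_M=\Hom(X^*(M),\R)$.
We write $W_M$ for the Weyl group of $M$.

\subsection{Twisted characters modulo $2$}

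Let $S$ be a finite set of places of $F$.
Let $X$ be a representation of $H(F_S)\rtimes\langle\theta\rangle$ of finite length.
Its twisted character is $\tT_X(\tf)=\tr(X(\tf)X(\theta))$.
A standard representation $J$ of $H(F_S)$ with $\theta$-stable Langlands data has two extensions $J^\pm$, whose twisted characters differ by a sign.
We choose one of them to define $\tT_J$.
The distributions $\tT_J$ are linearly independent.

\begin{lem}
\label{l:mod2}
We have $\tT_X=\sum_Jn_J\tT_J$ with $n_J\in\Z$, where $J$ runs over the $\theta$-stable standard representations.
Moreover, $n_J$ is congruent modulo $2$ to the coefficient of $J$ in $X|_{H(F_S)}$.
\end{lem}

\begin{proof}
By the Langlands classification and Clifford theory, the Grothendieck group of $H(F_S)\rtimes\langle\theta\rangle$ has a basis consisting of the $J^\pm$ for $\theta$-stable $J$ and the $J\oplus J^\theta$ for the other $J$.
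The latter have twisted character zero.
If $J^\pm$ has coefficient $a^\pm$ in $X$, the two numbers to be compared are $a^+-a^-$ and $a^++a^-$.
\end{proof}

\subsection{Transfer}
\label{ss:transfer}

On $H$, orbital integrals and conjugacy are understood to be twisted by $\theta$.
A local test function is \emph{cuspidal} if its orbital integrals vanish at the strongly regular nonelliptic elements.
It is \emph{stabilizing} if, in addition, they are constant on each strongly regular stable class.

A function $f^*$ on $G^*$ is \emph{associated} to a function $f$ on $\bG$ (or $\tf$ on $H$) if its stable orbital integral at each strongly regular $\gamma$ equals that of $f$ at the class corresponding to $\gamma$ (or that of $\tf$ at the class with norm $\gamma$).
It is required to vanish when there is no such class.

Let $I(a,b)$ be the standard representation of $G^*(\C)$ with parameter $z\mapsto z^a\bar z^b$.
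Its character is that of the principal series induced from $t\mapsto t^a\bar t^b$, and it determines the $W$-orbit of $(a,b)$.
For a Langlands parameter $\phi$ at a real place $v$, let $\Theta^*_\phi$ be the sum of the standard characters of $G^*(F_v)$ with parameter $\phi$.
Let $\Theta_\phi$ be the corresponding sum for $\bG(F_v)$; it is zero if and only if $\phi$ is not relevant.
We use the following results.
\begin{enumerate}[label=(T\arabic*)]
\item \label{T1}
Every local or adelic test function on $\bG$ or $H$ has an associated function on $G^*$.
See \cite{shelstad,cd,delorme} for the real places, and \cite[Chapter 3]{lab2} and \cite{kottwitz-unit} for the finite places.
\item \label{T2}
At a real place, the stable virtual characters of $G^*(F_v)$ are the linear combinations of the $\Theta^*_\phi$ \cite[Lemma 18.11]{abv}.
For associated functions, we have
\[
 \Theta^*_\phi(f^*)=\pm\Theta_\phi(f), \qquad
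 \Theta^*_\phi(f^*)=c_\phi\,\tT_{I(a,b)}(\tf),
\]
where $\phi(z)=z^a\bar z^b$ and $c_\phi\ne0$.
For tempered $\phi$ these identities are due to Shelstad \cite{shelstad} and Clozel \cite{clozel-bc}.
They extend to all $\phi$ by parabolic descent.
\item \label{T3}
At a finite place, suppose that the stable orbital integrals of $f^*$ vanish at the strongly regular nonelliptic elements.
Then on every inner form of $G^*$, including $G^*$ itself, there is a stabilizing function to which $f^*$ is associated \cite[\S3]{arthur-lcr}.
\end{enumerate}

\subsection{Twisted pseudo-coefficients}

\begin{lem}
\label{l:pseudo}
Let $v$ be $v_1$ or $v_2$.
Let $M\supset T_E$ be a Levi subgroup and $\delta$ a discrete series representation of $M(E_v)$.
Assume that $(M,\delta)$ is fixed by $w_0\theta$ and that its stabilizer in $W$ is $W_M$.
Then $J=\Ind\delta$ is irreducible and $\theta$-stable.
There is a cuspidal function $\tf_J$ whose twisted trace is $1$ on $J$ and $0$ on every other $\theta$-stable standard representation.
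\end{lem}

\begin{proof}
Irreducibility follows from the hypothesis on the stabilizer, and $\theta$-stability from the invariance under $w_0\theta$.
Suppose that $J$ occurs in a representation induced from an irreducible $\theta$-stable tempered representation of the Levi factor $M'$ of a proper $\theta$-stable standard parabolic subgroup.
Then a conjugate of $(M,\delta)$ contained in $M'$ is fixed by an element of $W_{M'}\theta$.
This element fixes a nonzero vector of $\fa_{M'}$.
But the elements of $W\theta$ fixing $(M,\delta)$ are those of $W_Mw_0\theta$, and they act by $-1$ on $\fa_M$.
This is a contradiction.

The twisted trace Paley--Wiener theorem \cite{rogawski,delorme} (see also \cite[\S\S6--7]{mw}) now gives a function with twisted trace $1$ on $J$ and $0$ on all other irreducible $\theta$-stable tempered representations.
By analytic continuation, it kills every twisted character induced from a proper $\theta$-stable parabolic subgroup.
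It is therefore cuspidal, by the density of twisted characters \cite{kr,mw}.
\end{proof}

For a regular dominant integral weight $\lambda_1$, the lemma applies at $v_1$ to $J=I(\lambda_1,-\lambda_1)$.
The resulting function is equivalent to a multiple of the twisted Lefschetz function of \cite{lab1} and \cite[Appendix A]{lab2}, and has the following familiar properties.

\begin{lem}
\label{l:lefschetz}
For $J=I(\lambda_1,-\lambda_1)$, the function $\tf_J$ is stabilizing.
There is a cuspidal function on $G^*(F_{v_1})$ which is associated both to $\tf_J$ and to a nonzero multiple of the function $\overline{\tr V_{\lambda_1}}$ on $U$.
\end{lem}

\begin{proof}
By the twisted local trace formula \cite[\S7]{mw}, the elliptic orbital integrals of $\tf_J$ are given, up to a constant, by the complex conjugate of the twisted character of $J$.
By \ref{T2}, this character is a function of the norm.
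Thus $\tf_J$ is stabilizing.

The only real parameter restricting to $z^{\lambda_1}\bar z^{-\lambda_1}$ is the discrete one with infinitesimal character $\lambda_1$.
By \ref{T2}, a function associated to either $\tf_J$ or $\overline{\tr V_{\lambda_1}}$ has nonzero stable trace at this parameter and at no other.
The same is true of a pseudo-coefficient of a discrete series representation with this parameter.
Since stable tempered characters determine stable orbital integrals \cite{shelstad}, a multiple of this pseudo-coefficient has the required property.
\end{proof}

\section{Proof of the main theorem}
\label{s:proof}

We prove Theorem \ref{t:main}\eqref{main2}, postponing one nonvanishing statement to \S\ref{s:parity}.
Except where stated otherwise, $G$ is as in \S\ref{s:local}.

\subsection{Galois conjugation}

Let $K_f$ be a sufficiently small open compact subgroup of $\bG(\A_f)$.
Then $\Gamma=\bG(F)\cap K_f$ is a torsion-free cocompact lattice in $G$.
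For a regular dominant integral weight $\lambda_1$, let $\xi(\lambda_1)$ be the restriction of $V_{\lambda_1}^\vee$ along $\Gamma\to U$.
It is unitary.
By strong approximation,
\begin{equation}
\label{eq:adelic}
 m(\sigma,\Gamma,\xi(\lambda_1))=\dim\Hom_{G\times U}\bigl(\sigma\boxtimes V_{\lambda_1},L^2(\bG(F)\backslash\bG(\A))^{K_f}\bigr).
\end{equation}

\begin{lem}
\label{l:galois}
Assume that $k=\#\Delta(\lambda_1)$ is $0$ or $1$.
If $\sigma$ has infinitesimal character $\lambda$ and $m(\sigma,\Gamma,\xi(\lambda_1))>0$, then $q(\sigma)\le k$.
\end{lem}

\begin{proof}
For a finite-dimensional representation $V$ of $G$ and a unitary $\xi$, Matsushima's formula \cite[Chapter VII]{bw} reads
\[
 H^i(\Gamma,V\otimes\xi)=\bigoplus_\tau H^i(\fg,K;\tau\otimes V)^{\oplus m(\tau,\Gamma,\xi)}.
\]
By \ref{A2}, the module $V_\lambda^\vee\otimes\xi(\lambda_1)$ therefore has cohomology in degree $q_G-q(\sigma)$.

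Twist this module by an automorphism of $\C$ which exchanges the two embeddings of $F$.
The dimensions of its cohomology groups do not change.
The factor $V_\lambda^\vee$ becomes an algebraic representation at the place $v_1$, and hence a unitary representation of $\Gamma$.
The factor $\xi(\lambda_1)$ becomes a representation $V_{\lambda'}^\vee$ of $G$, where $\lambda'$ is obtained from $\lambda_1$ by a diagram automorphism.
Thus $\#\Delta(\lambda')=k\le1$, and every $A_\fq$ with infinitesimal character $\lambda'$ has $q(A_\fq)\le k$.
By Matsushima's formula again, the twisted module has no cohomology below degree $q_G-k$.
\end{proof}

\subsection{Reduction to an existence statement}
\label{ss:reduction}

Let $\pi=A_\fb$, and let $\beta\in\Delta(\lambda)$ be noncompact for $\fb$.
Write $\varpi_\alpha$ for the fundamental weights, and put
\[
 \lambda_1=
 \begin{cases}
  \rho & \text{if $\Delta(\lambda)=\{\beta\}$,}\\
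  \rho+\sum_{\alpha\ne\beta}\varpi_\alpha & \text{otherwise.}
 \end{cases}
\]
In both cases $\beta\in\Delta(\lambda_1)$.
Moreover, for every $\sigma$ with infinitesimal character $\lambda$,
\begin{equation}
\label{eq:small}
 m(\sigma,\Gamma,\xi(\lambda_1))>0 \quad\Longrightarrow\quad q(\sigma)\le1.
\end{equation}
This follows from \ref{A1} in the first case and from Lemma \ref{l:galois} in the second.
Let $\sigma_\beta=A_\fq$ with $\fq=\fb\oplus\fg_{-\beta}$.

\begin{prop}
\label{p:exist}
The representation $\sigma_\beta\boxtimes V_{\lambda_1}$ occurs in $L^2(\bG(F)\backslash\bG(\A))$.
\end{prop}

Let us deduce Theorem \ref{t:main}\eqref{main2} from this proposition.
By Lemma \ref{l:index}, \eqref{eq:small} and \eqref{eq:adelic}, for small $K_f$ we have
\begin{equation}
\label{eq:positive}
 e(\pi,\Gamma,\xi(\lambda_1))\ge m(\sigma_\beta,\Gamma,\xi(\lambda_1))>0.
\end{equation}
Since $\xi(\rho)$ is trivial, this settles the groups of \S\ref{s:local}.

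A general $G$ is the quotient of a product $\prod_jG_j$ by a finite central subgroup, where each $G_j$ is compact or as in \S\ref{s:local}.
A torsion-free lattice in the product maps isomorphically to a lattice in $G$, and neither side of \eqref{eq:langlands} changes under this map.
So we may assume that $G=\prod_jG_j$.
For product lattices and outer tensor products, both sides of \eqref{eq:langlands} are multiplicative.
We use \eqref{eq:positive} on the factor containing $\beta$, and arrange equality in \eqref{eq:langlands} on the other factors as follows.
On a compact factor, take the trivial lattice.
On a noncompact factor, take a lattice as above and the representation $\xi(2\rho)$; equality holds by Lemmas \ref{l:index} and \ref{l:galois}.
If $\Delta(\lambda)=\{\beta\}$, Theorem \ref{t:main}\eqref{main1} allows us to use the trivial representation on these factors instead.

It remains to prove Proposition \ref{p:exist}.

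\subsection{Comparison of trace formulas}
\label{ss:compare}

Let $\tI_\disc$ be the discrete part of the $\theta$-twisted trace formula for $H$; it is written out in \S\ref{ss:disc}.
Consider a test function away from $v_0$ of the form
\begin{equation}
\label{eq:test}
 \tf^{v_0}=\tf_{v_1}\otimes\tf_{v_2}\otimes\tf', \qquad
 \tf_{v_1}=\tf_{I(\lambda_1,-\lambda_1)}, \qquad \tf_{v_2}\text{ cuspidal}.
\end{equation}
Let $\tD$ be the part of the distribution $\tf_{v_0}\mapsto\tI_\disc(\tf_{v_0}\otimes\tf^{v_0})$ coming from representations whose component at $v_0$ has the infinitesimal character of $I(\lambda,-\lambda)$.
The level and both infinitesimal characters are fixed, so $\tD$ is a finite linear combination of twisted characters.

Similarly, for a test function $f^{v_0}$ on $\bG(\A^{v_0})$, put
\[
 D=\sum_\sigma c(\sigma)\tr\sigma, \qquad
 c(\sigma)=\tr\bigl(f^{v_0}\mid\Hom_G(\sigma,L^2(\bG(F)\backslash\bG(\A)))\bigr),
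\]
where $\sigma$ runs over the irreducible unitary representations of $G$ with infinitesimal character $\lambda$.
The next lemma is a case of Labesse's simple stable base change \cite[Chapter 4]{lab2}.

\begin{lem}
\label{l:compare}
Given $\tf^{v_0}$ as in \eqref{eq:test}, there are a function $f^{v_0}$ with component $\overline{\tr V_{\lambda_1}}$ at $v_1$, a stable virtual character $D^*$ of $G^*(F_{v_0})$, and a constant $C\ne0$ such that
\[
 \tD(\tf_{v_0})=C\cdot D^*(f^*_{v_0}), \qquad D(f_{v_0})=D^*(f^*_{v_0})
\]
whenever $f^*_{v_0}$ is associated to $\tf_{v_0}$ and to $f_{v_0}$, respectively.
\end{lem}

\begin{proof}
We first choose functions on $G^*$ and $\bG$ away from $v_0$.
At $v_1$, take those of Lemma \ref{l:lefschetz}.
At $v_2$, use \ref{T1} and \ref{T3} to choose stabilizing functions on both groups with the stable orbital integrals prescribed by $\tf_{v_2}$.
At the remaining places, the two groups are identified, and we take on both a function associated to $\tf'$.
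The scalar arising at $v_1$ can be moved to the finite part of $f^{v_0}$.

The functions on $H$ and $G^*$ are cuspidal at two places.
By \cite[Theorem 7.1]{arthur-inv}, whose hypotheses in the twisted case are supplied by \cite{rogawski,delorme,kr}, each of these trace formulas equates its discrete part with its elliptic part.
The same is true for $\bG$, which is anisotropic.

The stabilization of the elliptic parts \cite{kottwitz-ell,lab2,lab3} writes each of them as a sum over elliptic endoscopic data.
Let $ST_e$ be the stable elliptic distribution of $G^*$.
The principal datum contributes $ST_e(f^*)$ for $\bG$ and $G^*$, and $C\cdot ST_e(f^*)$ with $C\ne0$ for $H$.
Since the dual group of $G^*$ is adjoint, every other datum is attached to a semisimple element $s\ne1$.
For an anisotropic maximal torus $T'$ over $F_v$ coming from such a datum, $s$ defines a nontrivial character $\kappa$ of $H^1(F_v,T')$ by Tate--Nakayama duality.

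Now all of $H^1(F_v,T')$ parametrizes the conjugacy classes in a stable class in the cases we need.
For $\bG$ and $G^*$ at $v_2$, this holds because these groups are simply connected.
For $H$ at $v_1$, it holds because $H^1(\R,H)=1$.
Hence the $\kappa$-orbital integrals of our stabilizing functions at these places vanish, and so do all nonprincipal terms.

The discrete parts for $\bG$, $G^*$ and $H$ are thus $ST_e(f^*)$, $ST_e(f^*)$ and $C\cdot ST_e(f^*)$.
In particular, the one for $G^*$ is stable in $f^*_{v_0}$.
By \ref{T2}, association at $v_0$ is compatible with archimedean multipliers.
The usual separation by multipliers (\cite[\S6]{arthur-inv}, \cite[Chapter 2, \S15]{ac}) therefore shows that the identities and the stability hold for each infinitesimal character separately.
We take for $D^*$ the part with infinitesimal character $\lambda$.
\end{proof}

The following statement is proved in \S\ref{s:parity}.

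\begin{prop}
\label{p:key}
There is a function $\tf^{v_0}$ as in \eqref{eq:test} for which $\tT_{I(\lambda,-s_\beta\lambda)}$ has nonzero coefficient in $\tD$.
\end{prop}

\subsection{End of the proof}

We derive Proposition \ref{p:exist}.
Choose $\tf^{v_0}$ as in Proposition \ref{p:key} and apply Lemma \ref{l:compare}.
By \ref{T2}, we may write $D^*=\sum_\phi a_\phi\Theta^*_\phi$, and then
\begin{equation}
\label{eq:D}
 \sum_\sigma c(\sigma)\tr\sigma=\sum_\phi\pm a_\phi\Theta_\phi.
\end{equation}
The twisted identity in \ref{T2} and Proposition \ref{p:key} show that $a_\phi\ne0$ for some $\phi$ which agrees with $\phi_\beta$ on $\C^\times$.
Fix such a $\phi$; it is nontempered.

Since $\lambda$ is regular, the centralizer of $\phi(\C^\times)$ in the dual group is a maximal torus.
So $\phi$ and $\phi_\beta$ differ by a cocycle with values in this torus, and they factor through the same parabolic subgroups of the $L$-group.
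As $\phi_\beta$ is relevant for $G$, so is $\phi$.
Hence some standard character with parameter $\phi$ has nonzero coefficient in \eqref{eq:D}.

If $c(\sigma)\ne0$, then $\sigma\boxtimes V_{\lambda_1}$ is automorphic, so $q(\sigma)\le1$ by \eqref{eq:adelic} and \eqref{eq:small}.
By \ref{A4}, the nontempered standard characters on the left of \eqref{eq:D} are therefore those of the $\sigma$ with $q(\sigma)=1$, and their coefficients are the $c(\sigma)$.
It follows that $\phi=\phi_{\beta'}$ for some $\beta'\in\Delta(\lambda)$.
The pairs $(\lambda,-s_\beta\lambda)$ and $(\lambda,-s_{\beta'}\lambda)$ are then $W$-conjugate, which forces $\beta'=\beta$.
Comparing the coefficients of the standard character of $\sigma_\beta$ in \eqref{eq:D}, we obtain
\[
 c(\sigma_\beta)=\pm a_{\phi_\beta}\ne0.
\]
This proves Proposition \ref{p:exist}.

\begin{rem}
If $r\ge2$, the excess in \eqref{eq:positive} is unbounded as $K_f$ shrinks.
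Otherwise the multiplicity space of $\sigma_\beta\boxtimes V_{\lambda_1}$ would be finite-dimensional.
For a finite place $v\ne v_2$, the group $\bG(F_v)$ would act trivially on it.
By strong approximation, the corresponding automorphic forms would be constant.
But $\sigma_\beta$ is nontrivial, since $q_G>1$.
\end{rem}

\section{Nonvanishing of the twisted trace formula}
\label{s:parity}

Our last task is Proposition \ref{p:key}.
We keep the notation of \S\ref{ss:reduction} and put $\lambda_0=\lambda$.

\subsection{An induced representation}

Let $M\supset T_E$ be the Levi subgroup of $G^*_E$ with roots $\pm\beta$.
Its derived group is $\SL_2$, and the $\varpi_\alpha$ with $\alpha\ne\beta$ form a basis of $X^*(M)$.
Since $\beta\in\Delta(\lambda_i)$ for $i=0,1$, we may write
\[
 \lambda_i-\frac\beta2=\sum_{\alpha\ne\beta}k_{i,\alpha}\varpi_\alpha, \qquad
 2k_{i,\alpha}\in\langle\beta,\alpha^\vee\rangle+2\Z.
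\]
Let $\omega_{E/F}$ be the quadratic character attached to $E/F$.
For $\alpha\ne\beta$, choose a unitary character $\chi_\alpha$ of $\A_E^\times/E^\times$ such that
\[
 \chi_\alpha|_{\A^\times}=\omega_{E/F}^{\langle\beta,\alpha^\vee\rangle}, \qquad
 \chi_{\alpha,v_i}(z)=(z/\sqrt{z\bar z})^{2k_{i,\alpha}} \quad (i=0,1).
\]
Such a character exists, and its component at $v_2$ can be any character with the required restriction to $F_{v_2}^\times$ \cite[Lemma 6.8]{ichino}.
The reason is that the compact group $\prod_{i=0}^2E_{v_i}^\times/F_{v_i}^\times$ embeds in $\A_E^\times/E^\times\A^\times$.
Define an automorphic character of $M(\A_E)$ and a representation of $H(\A)$ by
\[
 \chi=\prod_{\alpha\ne\beta}\chi_\alpha\circ\varpi_\alpha, \qquad \Pi=\Ind\chi.
\]
Each $\chi_\alpha$ is trivial on norms, so $w_0\theta$ fixes $\chi$ by \eqref{eq:minus}.

We may assume that the stabilizer of $\chi_{v_2}|_{T(E_{v_2})}$ in $W$ is $W_M$.
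Indeed, the weight $\varpi=\sum_{\alpha\ne\beta}\varpi_\alpha$ has stabilizer $W_M$, and $\chi_{v_2}$ has finite order.
So it is enough to multiply $\chi_{v_2}$ by $\epsilon\circ\varpi$, where $\epsilon$ is a character of $E_{v_2}^\times/F_{v_2}^\times$ of sufficiently large order.

Let $S$ be a finite set of places which contains $v_0,v_1,v_2$ and outside which $E/F$ and $\chi$ are unramified.
For each $v\in S$, we select a $\theta$-stable standard representation $J_v$ with coefficient $\pm1$ in $\Pi_v$.

At the real places, the expansion of the trivial representation of $\SL_2(\C)$ gives
\[
 \Pi_{v_i}=I(\lambda_i,-s_\beta\lambda_i)-I(\lambda_i,-\lambda_i).
\]
We put
\[
 J_{v_0}=I(\lambda,-s_\beta\lambda), \qquad J_{v_1}=I(\lambda_1,-\lambda_1).
\]
At a finite place $u$ of $E$, we have
\[
 \Pi_u=\Ind_B(\chi_u|\beta|^{1/2})-\Ind(\St_M\otimes\chi_u),
\]
where $\St_M$ is the Steinberg representation.
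By induction in stages, the first term is a sum of nontempered standard representations.
The second is tempered and, by the heredity of Whittaker models, has exactly one generic constituent $J_u$, counted with multiplicity.
Here we use the $\theta$-stable Whittaker datum given by the pinning and an additive character of the form $\psi\circ\mathrm{Tr}_{E/F}$.
Thus $J_u$ has coefficient $-1$, and $J_v=\bigotimes_{u\mid v}J_u$ is $\theta$-stable.
Put $J_S=\bigotimes_{v\in S}J_v$.

\subsection{The discrete part at a regular infinitesimal character}
\label{ss:disc}

By definition \cite[\S4]{arthur-inv},
\[
 \tI_\disc(\tf)=\sum_{M'}\frac{|W_{M'}|}{|W|}\sum_s
 \frac{\tr\bigl(\mathcal I_{M'}(\tf)\,\mathcal M(s)\bigr)}{|\det(s-1\mid\fa_{M'})|}.
\]
Here $M'$ runs over the Levi subgroups of $G_E^*$ containing $T_E$, and $\mathcal I_{M'}$ is induced from the discrete spectrum of $M'(\A_E)$.
The element $s$ runs over the classes in $W_{M'}\backslash W\theta$ which preserve $M'$ and have no nonzero fixed vector in $\fa_{M'}$.
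The operator $\mathcal M(s)$ is the action of $s$ composed with the global intertwining operator.

Let $\nu$ be the infinitesimal character of $\Pi_{v_0}\otimes\Pi_{v_1}$; it is regular.
Let $\tI_{\disc,\nu}$ be the corresponding part of $\tI_\disc$.
For an infinitesimal character $\nu'$ of $M'$ lying over $\nu$, let $X(M',\nu')$ be the summand of $\mathcal I_{M'}$ induced from the part of the discrete spectrum with infinitesimal character $\nu'$.
It contributes to the term for $s$ only if $s$ fixes $\nu'$.

By regularity, the stabilizer of $(M',\nu')$ in $W$ is $W_{M'}$.
Hence its $W$-orbit has $|W|/|W_{M'}|$ elements, at most one $s$ fixes it, and this $s$ satisfies $s^2=1$.
An involution without nonzero fixed vectors is $-1$, so the determinant has absolute value $2^{\dim\fa_{M'}}$.
By the functional equation of the intertwining operators, $\mathcal M(s)^2=1$ on $X(M',\nu')$.
Thus $\mathcal M(s)$ extends $X(M',\nu')$ to $H(\A)\rtimes\langle\theta\rangle$, and
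\begin{equation}
\label{eq:disc}
 \tI_{\disc,\nu}=\sum_{(M',\nu')}2^{-\dim\fa_{M'}}\,\tT_{X(M',\nu')}.
\end{equation}
The sum is over the finitely many $W$-orbits of pairs fixed by some $s$ as above.
The pair $(M,\nu_\chi)$ defined by $\chi$ is one of them, with $s=w_0\theta$.

\subsection{Terms of small semisimple rank}

Let $K^S$ be the $\theta$-stable product of hyperspecial subgroups of $H(\A^S)$ given by the pinning.
The spherical Hecke algebra acts on the line $(\Pi^S)^{K^S}$ by a $\theta$-stable character $h$.
For a unitary representation $X$ of $H(\A)$, let $X[h]$ be the $h$-eigenspace in $X^{K^S}$.
It is a representation of $H(F_S)$.

\begin{lem}
\label{l:rigid}
Let $M'\supset T_E$ be a Levi subgroup of semisimple rank at most one, and let $\tau$ be an irreducible representation in its discrete spectrum.
If $(\Ind\tau)[h]\ne0$, then $(M',\tau)$ is $W$-conjugate to $(M,\chi)$.
\end{lem}

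\begin{proof}
Put $\eta=\chi|\beta|^{1/2}$, a character of $T(E)\backslash T(\A_E)$.
For each place $u$ of $E$ not above $S$, the representation $\tau_u$ is unramified, and its Satake character is $w_u\eta_u$ for some $w_u\in W$.
The absolute value of this character is $|w_u\beta|^{1/2}$.
Since the central character of $\tau_u$ is unitary, $w_u\beta$ lies in the span of the roots of $M'$.
So $M'$ has semisimple rank one, with roots $\pm\beta'$ say, and $w_u\beta=\pm\beta'$.
It follows that $\tau_u$ is the character $w_u\chi_u$ of $M'(E_u)$.
By strong approximation for $\SL_2$, the representation $\tau$ is a character.

Put $\eta'=\tau|\beta'|^{1/2}$.
For each cocharacter $y$ of $T_E$, the two families of Hecke characters
\[
 ((w\eta)\circ y)_{w\in W}, \qquad ((w\eta')\circ y)_{w\in W}
\]
agree up to order at almost every place.
They therefore agree up to order globally \cite{js}.
Hence $X_*(T_E)$ is the union of the subgroups
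\[
 Y_w=\{y\mid\eta'\circ y=(w\eta)\circ y\} \qquad (w\in W).
\]
By B.~H.~Neumann's lemma, the subgroups of infinite index can be omitted from this finite union.
If $Y_w$ and $Y_{w'}$ both have finite index, then $w\eta$ and $w'\eta$ have the same differential at $v_0$.
This gives $w\lambda=w'\lambda$, and so $w=w'$.
Thus $Y_w=X_*(T_E)$ for one $w$, that is, $\eta'=w\eta$.
Taking absolute values gives $\beta'=w\beta$, and then $\tau=w\chi$.
\end{proof}

\subsection{The parity argument}

Let $X$ be one of the representations $X(M',\nu')$ in \eqref{eq:disc}.
Then $X[h]$ is stable under $\mathcal M(s)$, is admissible, and has infinitesimal character $\nu$.
Only finitely many of its irreducible constituents share the cuspidal support of $J_S$ at the finite places in $S$, and only these can involve $J_S$.
So the coefficient $\ell(X)$ of $\tT_{J_S}$ in $\tT_{X[h]}$ is well defined.
It is an integer by Lemma \ref{l:mod2}.
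Put
\[
 \ell=\sum_{(M',\nu')}2^{-\dim\fa_{M'}}\,\ell(X(M',\nu')).
\]

\begin{prop}
\label{p:parity}
The number $2^{r-1}\ell$ is an integer congruent modulo $2$ to the coefficient of $J_S$ in $\Pi_S$.
In particular, $\ell\ne0$.
\end{prop}

\begin{proof}
If $M'$ has semisimple rank at least two, then $\dim\fa_{M'}\le r-2$, so the contribution of $(M',\nu')$ to $2^{r-1}\ell$ is an even integer.
By Lemma \ref{l:rigid}, the only other orbit which can contribute is that of $(M,\nu_\chi)$.
For this pair $\dim\fa_M=r-1$.
Its stabilizer $W_M$ fixes $\chi$, and an automorphic character occurs once in the discrete spectrum.
The same lemma therefore gives
\[
 X(M,\nu_\chi)[h]=\Pi[h]\cong\Pi_S.
\]
The congruence now follows from Lemma \ref{l:mod2}; so far the argument applies to any $\theta$-stable standard representation in place of $J_S$.
For our choice of $J_S$, the coefficient in $\Pi_S$ is $\pm1$.
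\end{proof}

Finally, we realize $\ell$ by a test function.
Lemma \ref{l:pseudo} applies to $J_{v_2}=\Ind(\St_M\otimes\chi_{v_2})$ by our choice of $\chi_{v_2}$.
Put $\tf_{v_i}=\tf_{J_{v_i}}$ for $i=1,2$.
Evaluating a twisted character at $\tf_{v_i}$ extracts the coefficient of $\tT_{J_{v_i}}$.

Put $S'=S\smallsetminus\{v_0,v_1,v_2\}$ and $K'=K_{S'}K^S$.
Here $K_{S'}$ is a $\theta$-stable open compact subgroup, so small that every irreducible representation with the cuspidal support of $J_{S'}$ has nonzero $K_{S'}$-fixed vectors.
Consider the irreducible $\theta$-stable representations $\Sigma$ occurring in \eqref{eq:disc} which have nonzero $K'$-fixed vectors and nonzero twisted trace on $\tf_{v_2}$.
There are finitely many of them.
Write $\Sigma'$ for the component of $\Sigma$ away from $v_0,v_1,v_2$.
The twisted characters of the distinct $\Sigma'$ are linearly independent on bi-$K'$-invariant functions.
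So we can choose such a function $\tf'$ for which each $\tT_{\Sigma'}(\tf')$ equals the coefficient of $\tT_{J_{S'}}$ in $\tT_{\Sigma'[h]}$.
For a representation without $K'$-fixed vectors, both of these numbers are zero.

The function $\tf^{v_0}=\tf_{v_1}\otimes\tf_{v_2}\otimes\tf'$ has the form \eqref{eq:test}.
By construction, the coefficient of $\tT_{J_{v_0}}=\tT_{I(\lambda,-s_\beta\lambda)}$ in $\tD$ is $\ell$, which is nonzero by Proposition \ref{p:parity}.
Proposition \ref{p:key} follows, and with it Theorem \ref{t:main}.

\end{document}
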